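\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\dist}{\mathrm{dist}}

\title{A Sharp Lower Bound for Edit Distances and\\ Tur\'an's Theorem with Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d^*(H)$ be the asymptotic maximum, over all graphs, of the proportion of pairs that must be changed to destroy every induced copy of $H$. We prove that $d^*(H)\ge 1/(h-1)$ for every graph $H$ on $h\ge2$ vertices, with exactly nine exceptions up to complementation. The bound is attained for every $h$. The exceptions have $4$, $6$ or $8$ vertices, and we compute $d^*$ for each of them.

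As a consequence, the two-colored Tur\'an conjecture of Diwan and Mubayi holds asymptotically, for cliques of every order, when each pair of vertices carries at least one color. For arbitrary hosts we prove the conjecture only for colorings that contain all two-colored matchings.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an's theorem with two colors}

Let $R$ and $B$ be graphs on a common set of $n$ vertices, whose edges we call red and blue. A pair may have both colors, one color, or none. We view a graph $H$ as a two-colored clique, with its edges red and its non-edges blue. The host $(R,B)$ \emph{contains} $H$ if some injection of $V(H)$ sends every edge of $H$ into $R$ and every non-edge of $H$ into $B$.

By Tur\'an's theorem, more than $(1-1/k)n^2/2$ red edges force a red $K_{k+1}$. Diwan and Mubayi proposed that this many edges in each color should force every two-colored $K_{k+1}$.

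\begin{conjecture}[Diwan--Mubayi~\cite{DM}]\label{conj}
Let $H$ be a graph on $k+1$ vertices. If $\min\{|R|,|B|\}>(1-1/k)n^2/2$, then $(R,B)$ contains $H$, except for certain graphs $H$ with $k+1\in\{4,6,8\}$.
\end{conjecture}

They verified the conjecture for $k+1\le5$ and for colorings with a monochromatic $K_k$. Marchant and Thomason~\cite{MT} developed a general theory of such problems, in which \emph{complete} hosts, those with $R\cup B=K_n$, play a central role. We prove the asymptotic form of the conjecture for complete hosts and all $k$, and we find all the exceptions.

\begin{definition}
A \emph{biclique union} is a vertex-disjoint union of graphs $K_{m,m}$, where $m\ge1$ may vary between components. A graph $H$ on $h\ge2$ vertices is \emph{exceptional} if $h\in\{4,6,8\}$ and $H$ or its complement $\overline H$ is a biclique union. Put
\[
\tau(H)=\begin{cases}\bigl(1+\sqrt{h/2-1}\bigr)^{-2}&\text{if $H$ is exceptional},\\ 1/(h-1)&\text{otherwise.}\end{cases}
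\]
\end{definition}

Up to complementation there are one, three and five exceptional graphs on $4$, $6$ and $8$ vertices. Their values of $\tau$ are $1/4$, $3-2\sqrt2$ and $1-\sqrt3/2$, each smaller than $1/(h-1)$.

\begin{theorem}\label{thm:turan}
Let $H$ be a graph with at least two vertices, let $\epsilon>0$, and let $n$ be sufficiently large. Every complete host on $n$ vertices with
\[
\min\{|R|,|B|\}\ge(1-\tau(H)+\epsilon)\binom n2
\]
contains $H$. For exceptional $H$, the number $\tau(H)$ cannot be replaced by a larger one.
\end{theorem}

Theorem~\ref{thm:turan} falls short of Conjecture~\ref{conj}, which permits uncolored pairs and has no error term. We obtain the full statement for the following colorings.

\begin{proposition}\label{prop:exact}
Let $H$ have $h=k+1\ge2$ vertices. Suppose that for each $0\le j\le\lfloor h/2\rfloor$ there are $\lfloor h/2\rfloor$ disjoint pairs in $V(H)$, exactly $j$ of which are edges. Then every host on $n$ vertices with $|R|+|B|>(1-1/k)n^2$ contains $H$.
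\end{proposition}

\subsection{Edit distance}

Write $\dist(G,H)$ for the least number of edge additions and deletions that turn $G$ into a graph with no induced copy of $H$. The \emph{maximum edit distance} and the \emph{edit distance function} of $H$ are
\[
d^*(H)=\lim_{n\to\infty}\max_{v(G)=n}\frac{\dist(G,H)}{\binom n2},
\qquad
\ed_H(p)=\lim_{n\to\infty}\frac{\mathbb E\,\dist(G(n,p),H)}{\binom n2}.
\]
By the work of Alon and Stav~\cite{AS1} and of Balogh and Martin~\cite{BM}, these limits exist and $d^*(H)=\max_p\ed_H(p)$.

The value of $d^*(H)$ is known for graphs on at most four vertices~\cite{AS2}, for $K_{3,3}$~\cite{BM}, for split graphs~\cite{M15}, and for several other families. For an arbitrary graph on $h$ vertices, the general lower bound of Axenovich, K\'ezdy and Martin~\cite{AKM} gives $d^*(H)\ge1/(2h-2)$. Our main result is the best possible bound in terms of $h$.

\begin{theorem}\label{thm:main}
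Every graph $H$ with at least two vertices satisfies $d^*(H)\ge\tau(H)$. Equality holds if $H$ is exceptional.
\end{theorem}

Tur\'an's theorem gives $d^*(K_h)=1/(h-1)$, so Theorem~\ref{thm:main} determines the minimum of $d^*$ over $h$-vertex graphs for every $h$.

Let $\theta(H)=\chi(\overline H)$ be the least number of cliques that partition $V(H)$. When $\theta(H)$ is large, we determine the edit distance function on a whole interval.

\begin{theorem}\label{thm:theta}
If $H$ has $h\ge2$ vertices and $\theta=\theta(H)>h/2$, then
\[
\ed_H(p)=\frac{1-p}{\theta-1}\qquad\text{for all }\ \frac{h-\theta}{h-1}\le p\le1.
\]
In particular, $\ed_H$ takes the value $1/(h-1)$ at the left endpoint.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The closest earlier results are those of Martin~\cite{M15} on split graphs and of Martin and McKay~\cite{MM} on $K_{2,t}$. Our proof uses their method of studying the optimal weights of a colored regularity graph.
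\item The interval cannot be enlarged in terms of $h$ and $\theta$. If $\theta<h$ and $H$ is the join of $K_{h-\theta}$ with an independent set, then making a graph $(h-\theta)$-partite shows that $\ed_H(p)\le p/(h-\theta)$.
\end{itemize}

\subsection{Partitions into cliques and independent sets}

A graph is \emph{$(w,b)$-colorable} if its vertex set splits into $w$ independent sets and $b$ cliques, with empty parts allowed. Biclique unions enter through the following result.

\begin{proposition}\label{prop:partition}
Let $H$ have $h$ vertices, put $t=\lceil h/2\rceil$, and suppose that $\chi(H)\le t$ and $\theta(H)\le t$. If neither $H$ nor $\overline H$ is a biclique union, then $H$ is $(w,b)$-colorable whenever $w+b=t$.
\end{proposition}

These graphs then need separate treatment.

\begin{proposition}\label{prop:biclique}
Let $H$ be a biclique union on $2t\ge4$ vertices.
\begin{enumerate}[label=(\alph*)]
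\item If $t\le5$, then $d^*(H)=(1+\sqrt{t-1})^{-2}$.
\item If $t\ge6$, then $\ed_H(2/5)\ge1/(2t-1)$.
\end{enumerate}
\end{proposition}

For $t=5$ the value in (a) is $1/9=1/(2t-1)$, which is why the exceptions stop at eight vertices.

Section~\ref{sec:pre} collects the tools that we need. Sections~\ref{sec:theta}, \ref{sec:partition} and~\ref{sec:biclique} contain the proofs of Theorem~\ref{thm:theta}, Proposition~\ref{prop:partition} and Proposition~\ref{prop:biclique}, in that order. The remaining results are proved in Section~\ref{sec:main}, and Section~\ref{sec:rem} discusses what is left.

\section{Preliminaries}\label{sec:pre}

A \emph{colored regularity graph} (CRG) is a nonempty complete graph $K$ whose vertices are white or black and whose edges are white, black or gray. We write $H\to K$ if there is a map $\phi\colon V(H)\to V(K)$ such that
\begin{itemize}
\item each edge of $H$ goes to a black vertex, a black edge or a gray edge, and
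\item each non-edge of $H$ goes to a white vertex, a white edge or a gray edge.
\end{itemize}
For $p\in[0,1]$ let $M$ be the symmetric matrix indexed by $V(K)$ whose entries are $p$ at white vertices and edges, $1-p$ at black vertices and edges, and $0$ at gray edges. Define
\[
g_K(p)=\min\Bigl\{x^{\mathsf T}Mx\colon x\ge0,\ \sum_vx_v=1\Bigr\}.
\]

\begin{theorem}[Balogh--Martin~\cite{BM}; see also~\cite{AS1,MT}]\label{thm:BM}
For every graph $H$ with at least two vertices, the function $\ed_H$ is continuous and concave on $[0,1]$, its maximum is $d^*(H)$, and
\[
\ed_H(p)=\inf\{g_K(p)\colon H\not\to K\}.
\]
\end{theorem}

Taking complements gives $\ed_{\overline H}(p)=\ed_H(1-p)$. The CRG with $w$ white vertices, $b$ black vertices and only gray edges admits $H$ exactly when $H$ is $(w,b)$-colorable. So if $H$ is not $(w,b)$-colorable and $w+b\ge1$, then
\begin{equation}\label{eq:upper}
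\ed_H(p)\le\Bigl(\frac wp+\frac b{1-p}\Bigr)^{-1}\qquad(0<p<1).
\end{equation}

A CRG $K$ is a \emph{$p$-core} if deleting any nonempty proper subset of its vertices increases $g_K(p)$. The infimum in Theorem~\ref{thm:BM} may be restricted to $p$-cores. Their structure was found by Marchant and Thomason~\cite{MT}; see also~\cite{M13} for the weight equations. We include the short proof.

\begin{lemma}[\cite{MT,M13}]\label{lem:core}
Let $0<p\le1/2$, let $K$ be a $p$-core, and let $x$ attain $g=g_K(p)$.
\begin{enumerate}[label=(\alph*)]
\item All weights $x_v$ are positive, and every coordinate of $Mx$ equals $g$.
\item There are no black edges, and both ends of a white edge are black. If $p=1/2$, then all edges are gray.
\item Each white vertex has weight $g/p$. If $v$ is black and $d(v)$ is the total weight of the vertices joined to $v$ by white edges, then $(1-p)x_v+p\,d(v)=g$.
\end{enumerate}
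\end{lemma}

\begin{proof}
The weights are positive because $K$ is a $p$-core, and Lagrange multipliers give the rest of (a). For $u\ne v$ we must have $M_{uu}+M_{vv}>2M_{uv}$, since otherwise moving all the weight of $v$ to $u$ would not increase the form. This excludes black edges, and for $p=1/2$ it also excludes white edges.

Let $u$ be white, and let $S$ consist of $u$ and the vertices joined to it by white edges. The weight $y$ of $S$ satisfies $py=g$. After moving all this weight to $u$, the form has value
\[
py^2+\sum_{v,v'\notin S}M_{vv'}x_vx_{v'}\le gy+g(1-y)=g.
\]
Hence $S=\{u\}$, proving (b). Part (c) now restates (a).
\end{proof}

We also use the Nordhaus--Gaddum inequality~\cite{NG}, which states that $\chi(F)+\theta(F)\le v(F)+1$ for every graph $F$.

\section{Graphs with large clique cover number}\label{sec:theta}

We begin with a consequence of the Nordhaus--Gaddum inequality.

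\begin{lemma}\label{lem:NG}
Let $a=v(H)-\theta(H)$. Then $H$ is $(w,a+1-w)$-colorable for every $1\le w\le a+1$.
\end{lemma}

\begin{proof}
Call $v(F)-\theta(F)$ the \emph{excess} of a graph $F$. If the excess is positive, then a minimum clique partition of $F$ has a part with at least two vertices. Deleting this part lowers $\theta$ by exactly one, so it lowers the excess by at least one. Thus we can delete at most $a+1-w$ cliques from $H$ and reach a graph of excess at most $w-1$. By the Nordhaus--Gaddum inequality, that graph has chromatic number at most $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Put $a=h-\theta$, $b=\theta-1$ and $k=a+b=h-1$. The hypothesis gives $a\le b$. By~\eqref{eq:upper} and continuity, $\ed_H(p)\le(1-p)/b$ on $[0,1]$. Since $\ed_H$ is concave and nonnegative, it is enough to prove that $\ed_H(a/k)\ge1/k$.

If $a=0$, then $H$ has no edges and this is Tur\'an's theorem. So let $a\ge1$ and $p=a/k\le1/2$. Let $K$ be a $p$-core with optimal weights $x$ and $g=g_K(p)<1/k$. We show that $H\to K$.

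For a black vertex $v$, let $N[v]$ consist of $v$ and the vertices joined to it by white edges. By Lemma~\ref{lem:core}, the weight of $N[v]$ is
\begin{equation}\label{eq:nbhd}
x_v+d(v)=\frac{g-(1-2p)x_v}{p}<\frac{1-(b-a)x_v}{a}\le\frac1a.
\end{equation}
Choose black vertices $v_1,v_2,\dots$ for as long as possible, where $v_i$ is a heaviest black vertex outside $N[v_1]\cup\dots\cup N[v_{i-1}]$. All edges between the chosen vertices are gray. Let $w$ be the number of white vertices of $K$.

\medskip
\noindent\textbf{Case 1}: $w\ge1$.

If $w\ge a+1$, then $H\to K$ because $\chi(H)\le a+1$. Otherwise the black vertices have total weight $1-wg/p>(a-w)/a$. By~\eqref{eq:nbhd}, at least $a-w+1$ vertices are chosen. Together with the white vertices they span only gray edges, so Lemma~\ref{lem:NG} gives $H\to K$.

\medskip
\noindent\textbf{Case 2}: $w=0$.

By~\eqref{eq:nbhd}, the vertices $v_1,\dots,v_a$ exist, and the set $U=V(K)\setminus\bigcup_{i\le a}N[v_i]$ has weight greater than
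\[
\frac{b-a}{a}\sum_{i=1}^ax_{v_i}\ge(b-a)x_{v_a}.
\]
No vertex of $U$ is heavier than $v_a$. Therefore $|U|\ge b-a+1$.

Partition $H$ into $b+1$ cliques. At most $a$ of them have more than one vertex. Map $a$ of the cliques, including all those with more than one vertex, to $v_1,\dots,v_a$, one clique to each. The remaining $b-a+1$ cliques are single vertices, and they are pairwise nonadjacent because the partition is minimum. Map them injectively to $U$. All edges between $\{v_1,\dots,v_a\}$ and $U$ are gray, and $K$ has no black edges. Hence $H\to K$.
\end{proof}

\section{Partitions into cliques and independent sets}\label{sec:partition}

The next lemma identifies the obstruction in Proposition~\ref{prop:partition}.

\begin{lemma}\label{lem:matching}
If a graph $F$ on $2t$ vertices has a perfect matching and is not $(1,t-1)$-colorable, then $F$ is a biclique union.
\end{lemma}

\begin{proof}
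Every perfect matching of $F$ has the following property.
\begin{itemize}
\item[$(*)$] If $uv$ and $u'v'$ are distinct edges of the matching and $uv'\in F$, then $u'v\in F$.
\end{itemize}
Indeed, otherwise the non-edge $u'v$, the edge $uv'$ and the other $t-2$ matching edges form a $(1,t-1)$-coloring.

Fix a perfect matching. No two of its edges span $K_4$, as that would give $\theta(F)\le t-1$. By $(*)$, any two of its edges therefore induce $2K_2$ or $C_4$. Call them \emph{linked} in the second case.

Suppose that $u_0v_0$ is linked to both $u_1v_1$ and $u_2v_2$, labeled so that $u_0v_i,u_iv_0\in F$ for $i=1,2$. Replace $u_0v_0$ and $u_1v_1$ by $u_0v_1$ and $u_1v_0$. Applying $(*)$ to the edges $u_1v_0$ and $u_2v_2$ of the new matching gives $u_1v_2\in F$. Then $u_2v_1\in F$, by $(*)$ for the original matching. Thus the matching splits into classes of pairwise linked edges, each class induces a graph $K_{m,m}$, and there are no edges between different classes.
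\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Suppose that $w+b=t$ and that $H$ is not $(w,b)$-colorable. Then $w,b\ge1$. We show that $H$ or $\overline H$ is a biclique union.

Consider partitions $P$ of $V(H)$ into $t$ possibly empty parts, each a clique or an independent set. Among the parts with at least two vertices, let $c(P)$ count the cliques and $i(P)$ the independent sets. Smaller parts can serve as either kind. Hence $c(P)\ge b+1$ or $i(P)\ge w+1$. Call $P$ \emph{high} in the first case and \emph{low} in the second. A low partition has $c(P)\le b-1$, so a change that alters $c(P)$ by at most one preserves being high or low.

A partition into $t$ cliques is high, and a partition into $t$ independent sets is low. If some part has at least three vertices, then another has at most one, because $h\le2t$. Moving a vertex from the former to the latter alters $c(P)$ by at most one. By repeating this step we obtain both a high and a low \emph{pairing}, meaning a partition with all parts of size at most two.

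Suppose that $h$ is odd. Each pairing then has exactly one singleton. Any two pairings are connected by moves that replace $\{x,y\},\{z\}$ with $\{x,z\},\{y\}$. Such a move alters $c(P)$ by at most one, a contradiction.

So $h=2t$. Any two pairings are connected by moves that re-pair four vertices. Hence some high pairing $P$ and low pairing $P'$ agree outside a set $Q$ of four vertices. Necessarily $P$ has two edges in $Q$, and $P'$ has two non-edges in $Q$. Their common pairs consist of $b-1$ edges and $w-1$ non-edges.

If $w=1$, then $P$ is a perfect matching of $H$, and Lemma~\ref{lem:matching} applies. If $b=1$, then it applies to $\overline H$. Finally, suppose that $w,b\ge2$, and choose an edge $e$ and a non-edge $f$ among the common pairs. The graph $H[Q\cup e]$ has a perfect matching. It is not $(1,2)$-colorable, since the other common pairs would extend such a coloring to a $(w,b)$-coloring of $H$. By Lemma~\ref{lem:matching}, it is bipartite. Split $Q\cup e$ into two independent sets and $f$ into two one-vertex cliques. With the remaining common pairs, these form a $(w,b)$-coloring of $H$, a contradiction.
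\end{proof}

\section{Biclique unions}\label{sec:biclique}

\subsection{Preparations}

Call a pair $(i,j)$ \emph{feasible} for a graph $W$ if there are sets $X,Y\subset V(W)$ with $|X|=i$ and $|Y|=j$ such that no vertex of $X$ has a neighbor in $Y$. The sets $X$ and $Y$ may overlap. Feasible pairs add under disjoint unions, and a pair feasible for an induced subgraph of $W$ is feasible for $W$. The pairs $(v(W),0)$ and $(0,v(W))$ are always feasible, and an independent set of size $i$ makes $(i,i)$ feasible.

\begin{lemma}\label{lem:deg2}
Let $F$ have maximum degree at most two. Let $N$ be $v(F)$ plus the number of components that are paths with an odd number of vertices, including isolated vertices. Suppose that $(t,t)$ is not feasible for $F$. Then $N\le2t$, and if $N=2t$, then $F$ contains two odd cycles of different lengths.
\end{lemma}

\begin{proof}
We first check that $(i,m-1-i)$ is feasible for a path or cycle on $m$ vertices whenever $0\le i\le m-1$. This is trivial for $m\le2$, and otherwise it is enough to consider the cycle on $\mathbb Z_m$. List its vertices as $0,2,4,\dots$ followed by $1,3,5,\dots$, and let $X$ consist of the first $i$ of them. At most $i+1$ vertices have a neighbor in $X$, and we choose $Y$ among the others.

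Suppose that $N\ge2t+1$. Maximum independent sets in the odd paths give a feasible pair $(q,q)$, where $q<t$. The other components have $N-2q\ge2(t-q)+1$ vertices in total. Assign whole components to $X$ until the next would take their total above $t-q$. Split that component as in the first paragraph so that the total becomes $t-q$, and assign the rest to $Y$. This makes $(t,t)$ feasible, a contradiction.

Now let $N=2t$. In each component other than an odd cycle, put a maximum independent set into both $X$ and $Y$. Its size is half the contribution of that component to $N$. As $N$ is even, the number of odd cycles is even. If they all had the same length, then assigning half of them to $X$ and half to $Y$ would make $(t,t)$ feasible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:biclique}}

An independent set of $H$ misses one side of every component, so deleting it leaves an independent set of size $t$. Hence $H$ is not $(1,t-1)$-colorable. By~\eqref{eq:upper} and the Cauchy--Schwarz inequality, $d^*(H)\le(1+\sqrt{t-1})^{-2}$.

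For the lower bounds, set
\[
(p,L)=\begin{cases}\bigl((1+\sqrt{t-1})^{-1},\ (1+\sqrt{t-1})^2\bigr)&\text{if }2\le t\le5,\\ (2/5,\ 2t-1)&\text{if }t\ge6.\end{cases}
\]
In both cases
\begin{equation}\label{eq:L}
\frac13\le p\le\frac12,\qquad L\ge2t-1,\qquad L\ge\frac1p+\frac{t-1}{1-p}.
\end{equation}
Suppose for a contradiction that $K$ is a $p$-core with $H\not\to K$ and $g=g_K(p)<1/L$. Let $x$ be its optimal weight vector. Write the two sides of $H$ as $\{a_1,\dots,a_t\}$ and $\{b_1,\dots,b_t\}$, where each $a_ib_i$ is an edge.

\begin{claim}
All vertices of $K$ are black, and $(t,t)$ is not feasible for the graph $W$ formed by the white edges of $K$.
\end{claim}

\begin{proof}
Two white vertices are joined by a gray edge and would receive the two sides of $H$. Suppose that there is exactly one white vertex. Then there are at most $t-1$ black vertices, since otherwise we could send one side of $H$ to the white vertex and the other injectively to black vertices. Lemma~\ref{lem:core}~(c) now gives $1\le g/p+(t-1)g/(1-p)\le gL$, a contradiction.

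Suppose that $X$ and $Y$ witness the feasibility of $(t,t)$. Enumerate both sets so that each common element has the same index in the two lists. Send $a_i$ to the $i$-th element of $X$ and $b_i$ to the $i$-th element of $Y$. Only pairs $a_i,b_i$ can have the same image, which is a black vertex. All other edges of $H$ go to gray edges, and $K$ has no black edges. Thus $H\to K$, a contradiction.
\end{proof}

We next make an extremal choice of the kind used by Lov\'asz~\cite{L}. Choose $T\subset V(K)$ to maximize $3|T|-e(W[T])$ and, subject to this, to minimize $|T|$. Then $W[T]$ has maximum degree at most two, and every vertex outside $T$ has at least three neighbors in $T$ in the graph $W$. For $v\in T$ put
\[
\omega_v=\begin{cases}1/(3p)&\text{if $v$ lies on a cycle of $W[T]$},\\ 1/(1-p)&\text{if $v$ is isolated in $W[T]$},\\ 1&\text{otherwise},\end{cases}
\]
and for $u\in V(K)$ put $f(u)=\sum_{v\in T}\omega_vM_{uv}$.

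We have $f(u)\ge1$ for all $u$. For $u\notin T$ this holds because every $\omega_v$ is at least $1/(3p)$. A vertex on a cycle has $f(u)=(1+p)/(3p)\ge1$, an isolated vertex has $f(u)=1$, and any other vertex of $T$ has $f(u)\ge(1-p)+p$. By Lemma~\ref{lem:core}~(a),
\begin{equation}\label{eq:avg}
g\sum_{v\in T}\omega_v=\sum_{u\in V(K)}x_uf(u)\ge1.
\end{equation}
Define $N$ for $W[T]$ as in Lemma~\ref{lem:deg2}, and let $c$ count the vertices on cycles of $W[T]$. Since $1/(1-p)\le2$, we obtain
\begin{equation}\label{eq:N}
L<\frac1g\le N-c\Bigl(1-\frac1{3p}\Bigr).
\end{equation}
By~\eqref{eq:L}, this forces $N>2t-1$. Lemma~\ref{lem:deg2} shows that $N=2t$ and that $W[T]$ has two odd cycles of different lengths. In particular $c\ge8$ and $t\ge4$, and~\eqref{eq:N} yields
\[
L<2t-8+\frac8{3p}.
\]
For $t\ge6$ this reads $2t-1<2t-4/3$. For $t=4$ it is equivalent to $1+\sqrt3<8/3$. Both are false.

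It remains to treat $t=5$, where $p=1/3$, $g<1/9$ and $N=10$. The graph $W[T]$ is one of
\[
C_3\cup C_7,\qquad C_3\cup C_5\cup K_1,\qquad C_3\cup C_5\cup K_2.
\]
The third is impossible, since taking $X$ to be the $C_5$ and $Y$ the rest makes $(5,5)$ feasible.

\begin{claim}
Some vertex $u\notin T$ has exactly three neighbors in $T$, all on the two cycles.
\end{claim}

\begin{proof}
Otherwise $f\ge7/6$ outside $T$. On the cycles $f=4/3$. The isolated vertex, if there is one, has $f=1$ and weight at most $g/(1-p)<1/6$. Hence $\sum_ux_uf(u)\ge7/6-1/36>10/9$. On the other hand, $\sum_{v\in T}\omega_v\le10$, so this contradicts the identity in~\eqref{eq:avg}.
\end{proof}

Let $D$ be the triangle and $C$ the other cycle, of length $m\in\{5,7\}$. Put $s=(m+3)/2$. We show that $(s,s)$ is feasible for $W[D\cup C\cup\{u\}]$. This makes $(5,5)$ feasible for $W$: if $m=7$, then $s=5$, and if $m=5$, then we add the isolated vertex to both sets.

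\medskip
\noindent\textbf{Case 1}: $u$ has three neighbors in $D$.

There are no edges between $D\cup\{u\}$ and $C$. The pair $(4,0)$ is feasible for the former. The pair $(s-4,s)$ has sum $m-1$, so it is feasible for $C$ by the proof of Lemma~\ref{lem:deg2}.

\medskip
\noindent\textbf{Case 2}: $u$ has one or two neighbors in $D$.

Deleting the neighbors of $u$ from $C$ leaves a union of paths with at least $m-2$ vertices. It has an independent set of size $(m-1)/2$. Adding $u$ and a non-neighbor of $u$ in $D$ gives an independent set of size $s$.

\medskip
\noindent\textbf{Case 3}: $u$ has no neighbor in $D$.

If $m=5$, let $X_0$ consist of one non-neighbor of $u$ on $C$. If $m=7$, then two of the four non-neighbors of $u$ on $C$ are at distance two on $C$; let $X_0$ consist of these. In both cases $|X_0|=s-3$, and exactly $s-2$ vertices of $C$ have a neighbor in $X_0$. Take $X=D\cup X_0$, and let $Y$ consist of $u$ and the vertices of $C$ with no neighbor in $X_0$. Then $|X|=|Y|=s$, and no vertex of $X$ has a neighbor in $Y$.

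\medskip
In each case $(5,5)$ is feasible for $W$. This contradiction proves Proposition~\ref{prop:biclique}. \qed

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=v(H)$, and recall that $d^*(H)=d^*(\overline H)$. If $h\ge4$ and $H$ or $\overline H$ is a biclique union, then Proposition~\ref{prop:biclique} gives the result, including the equality for exceptional graphs. If $\theta(H)>h/2$ or $\chi(H)>h/2$, apply Theorem~\ref{thm:theta} to $H$ or $\overline H$. This covers $h\le3$.

In the remaining case, Proposition~\ref{prop:partition} shows that $H$ is $(w,b)$-colorable whenever $w+b=\lceil h/2\rceil$. Let $K$ be a $1/2$-core with $H\not\to K$. All its edges are gray, so $v(K)\le\lceil h/2\rceil-1\le(h-1)/2$. Therefore
\[
g_K(1/2)=\frac1{2v(K)}\ge\frac1{h-1},
\]
and Theorem~\ref{thm:BM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
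By Theorem~\ref{thm:main}, there is a $p$ with $\ed_H(p)\ge\tau(H)$. Suppose that a complete host $(R,B)$ satisfies the density condition but does not contain $H$. Sample $G(n,p)$ on its vertex set, delete the edges that are not red, and add all pairs that are not blue. As the host is complete, every edge of the resulting graph is red and every non-edge is blue. This graph therefore has no induced copy of $H$. The expected number of changes is
\[
p\Bigl(\binom n2-|R|\Bigr)+(1-p)\Bigl(\binom n2-|B|\Bigr)\le(\tau(H)-\epsilon)\binom n2,
\]
which is impossible for large $n$.

For sharpness we may assume, by exchanging the colors, that $H$ is a biclique union on $2t$ vertices. Put $\sigma=\sqrt{t-1}$. Up to rounding, take one part of size $n/(1+\sigma)$ whose pairs are blue only, and $t-1$ parts of size $n/(\sigma(1+\sigma))$ whose pairs are red only. Give both colors to all pairs between parts. Each color has density $1-(1+\sigma)^{-2}+o(1)$. This host does not contain $H$, because $H$ is not $(1,t-1)$-colorable.
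\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Define a matrix $A$ on the vertices of the host by setting $A_{vv}=1$ and letting $A_{uv}$ be $1$, $1/2$ or $0$ when $uv$ has zero, one or two colors, respectively. At the uniform probability vector,
\[
x^{\mathsf T}Ax=1-\frac{|R|+|B|}{n^2}<\frac1k.
\]
Choose a probability vector $x$ that minimizes this form and has minimal support $S$, and let $g<1/k$ be the minimum. As in Lemma~\ref{lem:core}, we have $(Ax)_v=g$ for $v\in S$, and $A_{uv}<1$ for distinct $u,v\in S$.

Let $F$ be the graph of pairs in $S$ with exactly one color. Choose $T\subset S$ to maximize $2|T|-e(F[T])$ and, subject to this, to minimize $|T|$. The edges of $F[T]$ form a matching, and each vertex of $S\setminus T$ has at least two neighbors in $T$. Hence
\[
g|T|=\sum_{u\in S}x_u\sum_{v\in T}A_{uv}\ge1,
\]
so $|T|\ge k+1=h$.

Take any $h$ vertices of $T$. Among them choose $\lfloor h/2\rfloor$ disjoint pairs that include every pair with only one color, and select an available color on each chosen pair. By the hypothesis on $H$, some bijection from $V(H)$ to these vertices respects the selected colors. All other pairs have both colors, so the host contains $H$.
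\end{proof}

\section{Concluding remarks}\label{sec:rem}

\noindent$\bullet$ Our proof of Theorem~\ref{thm:turan} does not extend directly to hosts with uncolored pairs. In the corresponding weighted problem the diagonal entries equal $1$, each vertex can receive only one vertex of $H$, and Lemma~\ref{lem:core}~(b) fails. Conjecture~\ref{conj} would follow from Theorem~\ref{thm:main} and a positive answer to the following question. If $H$ has $k+1$ vertices and $\ed_H(p)\ge1/k$, must every host with $p|R|+(1-p)|B|>(1-1/k)n^2/2$ contain $H$?

\medskip
\noindent$\bullet$ We have not characterized the graphs with $d^*(H)=1/(h-1)$. They include all biclique unions on ten vertices. They also include all graphs with $\chi(H)+\theta(H)=h+1$. Indeed, if such a graph is neither complete nor empty, then Theorem~\ref{thm:theta} applied to $H$ or $\overline H$, together with~\eqref{eq:upper} and concavity, gives
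\[
\ed_H(p)=\min\Bigl\{\frac p{\chi(H)-1},\ \frac{1-p}{\theta(H)-1}\Bigr\}\qquad\text{for all }p\in[0,1].
\]

\end{document}
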